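# Learning Fixed Prices in Small Markets: Regret Exponent 3/4 in General, 2/3 with Bounded Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broker repeatedly posts prices to $d$ buyers and sellers and observes only whether all of them accept. For $d\le2$ the optimal regret for profit is $\tilde\Theta(T^{2/3})$. Castiglioni, Lunghi and Marchesi ask whether this rate holds for every constant $d$. It does not: four agents force regret $\Omega(T^{7/10})$, and the optimal exponent tends to $3/4$ as $d$ grows. In contrast, if the valuations have bounded density, we obtain regret $T^{2/3+o(1)}$ in every fixed dimension, even against an adaptive adversary. We also answer their question about general Lipschitz objectives in the plane: the optimal exponent is neither $2/3$ nor $7/10$.

## 1. The problem and the results

Fix $d$ and a known function $g:[0,1]^d\to[-1,1]$. In round $t$ the learner picks $x_t\in[0,1]^d$ and a hidden point $X_t\in[0,1]^d$ is drawn. The learner observes only the bit $\mathbf 1[X_t\le x_t]$, where the order is coordinatewise. Its regret is
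$$R_T=\sup_x\ \mathbb E\sum_{t=1}^T\big(g(x)\mathbf 1[X_t\le x]-g(x_t)\mathbf 1[X_t\le x_t]\big).$$
Unless stated otherwise, the $X_t$ are i.i.d. with an unknown CDF $F$. "Lipschitz" means 1-Lipschitz in $\ell_1$. Constants may depend on $d$.

The main example is a *small market* with $d$ agents, of whom $n_B\ge1$ are buyers. Put $x_i=p_i$ for a seller offered the price $p_i$, and $x_i=1-p_i$ for a buyer. Transform the valuations in the same way. Trade then occurs exactly when $X_t\le x_t$, and the *profit* is $g(x)=n_B-\sum_i x_i$, which lies in $[-1,1]$ after division by $d$.

### Previous results

- For one buyer, the minimax regret is $\tilde\Theta(T^{2/3})$ [KL].
- For Lipschitz $g$ and every fixed $d$, regret $\tilde O(T^{3/4})$ is achievable [CLM1].
- For Lipschitz $g$ and $d=2$, this improves to $\tilde O(T^{7/10})$ [CLM2].
- For profit with one buyer and one seller, it improves to $\tilde O(T^{2/3})$ [CLM3, BDFL]. The result of [BDFL] also covers oblivious adversaries.

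To my knowledge, $\Omega(T^{2/3})$ was the best lower bound in every dimension. For $d\ge3$, the best upper bound was $\tilde O(T^{3/4})$, even with bounded density. Two questions were left open.

> "Can the $\tilde O(T^{2/3})$ regret rate be achieved for multidimensional CDF-based objectives, such as those arising in markets with an arbitrary constant number of buyers and sellers?" [CLM3]

> "Is $\tilde O(T^{7/10})$ tight for $d=2$, or is $\tilde O(T^{2/3})$ achievable?" [CLM2]

### New results

**Theorem 1 (arbitrary distributions).** For profit in any market with $d\ge4$ agents and at least one buyer, the minimax regret is $\Omega(T^{7/10})$. It is also $\Omega(T^{3/4-C/\sqrt d})$, where $C$ is an absolute constant. For every $d\ge3$, some Lipschitz $g$ forces regret $\Omega(T^{5/7})$.

So the exponent $3/4$ of [CLM1] is exactly the best exponent valid in all dimensions.

**Theorem 2 (bounded density).** Fix $d$ and $\eta>0$, and let $g:[0,1]^d\to[-1,1]$ be arbitrary. Suppose each $X_t$ is drawn from a density bounded by a known $\sigma$. An adversary may choose this density based on the past. Some algorithm achieves
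$$R_T=O_{d,\eta}\big(\sigma^{1/3}T^{2/3+\eta}\big).$$
For Lipschitz $g$ it runs in time polynomial in $T$. The exponent $2/3$ is optimal, already for i.i.d. data, $\sigma=2$ and some Lipschitz $g$.

**Theorem 3 (the plane).** For $d=2$ and arbitrary distributions, some Lipschitz $g$ forces regret $\Omega(T^{13/19})$. Every Lipschitz $g$ admits regret $O(T^{23/33}\log^3T)$, even against an oblivious adversary.

Since $\frac23<\frac{13}{19}<\frac{23}{33}<\frac7{10}$, the answer to the second question is "neither".

Theorem 2 rests on the following fact about sparse vectors.

**Theorem 4.** Fix $k\ge1$ and $\eta\in(0,1)$, and let $N\ge N_0(k,\eta)$. Let $(\phi_s)_{s\in S}$ be at most $N$ vectors in $[-1,1]^D$, each with at most $k$ nonzero entries. Then there are vectors $\beta_x\in\mathbb R^S$, one for each $x\in S$, such that
$$\Big\|\phi_x-\sum_s\beta_x(s)\phi_s\Big\|_1\le\frac1N,\qquad \|\beta_x\|_1\le N^\eta,\qquad \sum_{x\in S}\|\beta_x\|_\infty\le N^\eta D.$$

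I do not determine the exact exponent in each fixed dimension for arbitrary distributions. In particular, profit with three agents remains open. It also remains open whether $T^\eta$ in Theorem 2 can be replaced by a polylogarithm.

### The approach

Related ideas appear in the work of Dai, Lin and Slivkins on pricing with menus [DLS]. They decompose a CDF along a tree and charge each piece to its probability mass, which sums to one on every level. They collect their estimates while playing near-optimal prices. Their lower bounds move mass between near-optimal prices.

In $d$ dimensions, a density bound controls the mass of every tree box in advance. This makes the CDF approximately linear in sparse features. Theorem 4 then lets us estimate it from *whatever points the learner is currently playing*, which is the obstacle identified in [CLM2, CLM3].

Without a density bound, mass can be moved from a few shared atoms to any one of many hidden locations. This gives the lower bounds.

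## 2. Lower bounds

We use a standard change of measure.

**Lemma 5.** Let $F_0$ and $(F_\theta)_{\theta\in\Theta}$ be CDFs, with $\theta$ uniform on a finite set. Put $G(x)=\sup(gF_0)-g(x)F_0(x)$. Suppose that $\varepsilon$ is sufficiently small, that $H=\Omega(1)$, and that:

1. $|F_\theta-F_0|=O(\varepsilon)$, and $F_0$ is bounded away from $0$ and $1$ wherever they differ;
2. $\sup(gF_\theta)\ge\sup(gF_0)+\Omega(\varepsilon)$;
3. $\Pr_\theta[F_\theta(x)\ne F_0(x)]\le(G(x)+\varepsilon)/H$ for all $x$.

If $T\le\kappa H/\varepsilon^3$ for a small constant $\kappa>0$, then every algorithm has regret $\Omega(\varepsilon T)$ on one of these distributions.

*Proof.* We may assume that the regret under $F_0$ is at most $\varepsilon T$. Let $N_\theta$ count the rounds with $F_\theta(x_t)\neq F_0(x_t)$. By condition 3, the average of $\mathbb E_0N_\theta$ over $\theta$ is at most $2\varepsilon T/H\le T/4$.

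By condition 1 and the chain rule, the KL divergence between the transcripts under $F_0$ and $F_\theta$ is $O(\varepsilon^2)\,\mathbb E_0N_\theta$. Its average is $O(\kappa)$. By Pinsker's and Jensen's inequalities, the average of $\mathbb E_\theta N_\theta$ is at most $T/4+O(\sqrt\kappa)T\le T/2$. By condition 2, every round not counted by $N_\theta$ costs $\Omega(\varepsilon)$ under $F_\theta$. ∎

Our constructions have $H\asymp\varepsilon^{-\gamma}$ for a constant $\gamma\ge0$. Taking $\varepsilon\asymp T^{-1/(3+\gamma)}$ then gives regret
$$\Omega\big(T^{(2+\gamma)/(3+\gamma)}\big).\tag{1}$$

### 2.1 Proof of Theorem 1

Let $r=2$ for profit and $r=1$ for the Lipschitz claim. Fix an integer $0\le j\le d-2-r$ and put $b=j+1+r\le d-1$. We prove (1) with
$$\frac1\gamma=1+\frac r{j+1}+\frac j{d-1-j}.\tag{2}$$
Taking $j=0$ gives the exponents $7/10$ and $5/7$. For large $d$, taking $j=\lfloor\sqrt d\rfloor$ gives $\gamma=1-O(1/\sqrt d)$ with an absolute implied constant. So (2) proves the theorem.

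**Background distribution.** Define the *height* of a point $s$ as $\Delta(s)=\sum_is_i-\frac12$. Let
$$F_*(s)=\prod_i e^{\lambda(s_i-1)},$$
which is the CDF of a product distribution with atoms at $0$.

For profit, take $\lambda=1/(n_B-\frac12)$. The derivative of $(n_B-t)e^{\lambda t}$ is then $\lambda e^{\lambda t}(\frac12-t)$. For the Lipschitz claim, take $\lambda=1$ and let $g$ be a small constant multiple of $(d-|\Delta|)/F_*$. In both cases
$$gF_*=R-\Theta(|\Delta|^r)\tag{3}$$
for a constant $R$, and $g$ is a positive constant at height $0$.

**Blocks and needles.** Fix a $b$-dimensional rational subspace of $\{\sum_i z_i=0\}$ on which any $b$ coordinates are linearly independent. A generic subspace works because $b\le d-1$. For large $n$, let $Z$ be its set of integer points with $\|z\|_\infty\le n$. Then $|Z|\asymp n^b$, and any $b$ coordinates determine a point of $Z$.

Put
$$c=\big\lceil n^{(j+1)/(d-1-j)}\big\rceil,\qquad h=\frac1{4dn},\qquad \rho=\frac h{4dc}.$$
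For $z\in Z$, let $a^z=\frac1{2d}\mathbf 1+hz$ and $y^z=a^z+\frac h2\mathbf 1$. The *needles* of block $z$ are the points
$$\theta=a^z+\rho w,\qquad w\in\{-c,\dots,c\}^d,\quad \textstyle\sum_iw_i=0.$$
In total there are $\Theta(n^bc^{d-1})$ needles. They are distinct, have height $0$, and lie in one translate of $\rho\mathbb Z^d$.

Let $Y_z$ consist of the points obtained from $y^z$ by replacing at most $j$ coordinates $y_i^z$ with values in $a_i^z+\rho\{-c,\dots,c\}$. It has $\Theta(c^j)$ points, each of height at least $h/4$. All the points constructed lie in $[0,\frac12]^d$.

Let $F_Y$ be the CDF of the uniform distribution on the multiset $Y=\bigsqcup_zY_z$. For a small constant $m>0$, put
$$F_0=(1-m)F_*+mF_Y,\qquad \varepsilon=\frac m{2^d|Y|}\asymp n^{-b}c^{-j}.$$

**Moving mass.** For a needle $\theta$ of block $z$, write $y=y^z$ and define
$$f_\theta(s)=\mathbf 1[s\ge\theta]\cdot\mathbf 1\big[\#\{i:s_i<y_i\}>j\big],\qquad F_\theta=F_0+\varepsilon f_\theta.$$
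Since $\theta\le y$, the function $f_\theta$ is the CDF of the signed measure
$$\delta_\theta-\sum_{|A|\le j}\ \bigotimes_{i\in A}(\delta_{\theta_i}-\delta_{y_i})\otimes\bigotimes_{i\notin A}\delta_{y_i}.$$
This measure has total mass zero. Its negative atoms lie in $Y_z$ and have size at most $2^d$. Hence $F_\theta$ is a CDF.

Wherever $f_\theta\ne0$, some coordinate is below $\frac12$, so condition 1 of Lemma 5 holds.

**What a query detects.** Fix $s$ with height $\Delta$. We claim that
$$F_Y(s)=O(|\Delta|^r),\qquad \Pr_\theta[f_\theta(s)\ne0]=O\Big(\frac{|\Delta|^r+\varepsilon}{n^{j+1}}\Big).\tag{4}$$

*Case $\Delta<0$.* Both left-hand sides vanish.

*Case $0\le\Delta<h/4$.* Here $F_Y(s)=0$. A needle $\theta\le s$ satisfies $\|s-\theta\|_1=\Delta$, so there are at most $(1+\Delta/\rho)^{d-1}$ such needles. Their fraction is
$$O\big(n^{-b}c^{1-d}+n^{-b}(n\Delta)^{d-1}\big).$$
This gives (4), because $c^{d-1-j}\ge n^{j+1}$, $n\Delta\le1$ and $r\le d-1$.

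*Case $\Delta\ge h/4$.* Suppose $s$ dominates a needle of block $z$ or a point of $Y_z$. The coordinates of $s-a^z$ are at least $-h/(4d)$ and sum to $\Delta$. Hence $\|s-a^z\|_\infty\le2\Delta$, which leaves $O(n\Delta)$ values for each coordinate of $z$. So there are $O((n\Delta)^b)$ such blocks, and $F_Y(s)=O(\Delta^b)=O(\Delta^r)$.

If $f_\theta(s)\ne0$, then in addition $|s_i-a_i^z|\le h/2$ for some $j+1$ coordinates $i$. Each such $z_i$ has at most two possible values. This leaves $O((n\Delta)^{b-j-1})=O((n\Delta)^r)$ blocks out of $\Theta(n^b)$, which proves (4).

**Conclusion.** For small $m$, (3) and (4) give $\sup(gF_0)=(1-m)R$ and $G=\Omega(|\Delta|^r)$. Every needle has $G(\theta)=0$ and $f_\theta(\theta)=1$, which gives condition 2. By (4), condition 3 holds with $H\asymp n^{j+1}$. Finally, $\varepsilon^{-1}\asymp n^bc^j\asymp H^{1/\gamma}$ with $\gamma$ as in (2). ∎

### 2.2 The lower bound in Theorem 3

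Let $c$ be a large multiple of $4$ and let $M=c^4$. Identify $(u,v)\in\{0,\dots,M\}^2$ with the point $(u/M,v/M)$. *Blocks* and *superblocks* are the half-open squares of side $c$ and $c^2$ whose corners are multiples of their side. Define
$$Y=\{(u,v):\ (c\mid u\text{ and }c\mid v)\ \text{ or }\ c^2\mid u\ \text{ or }\ c^2\mid v\},$$
so that $c^6\le|Y|=O(c^6)$. The set $\Theta$ of needles consists of the points $(u,v)$ with

- $u,v<M/2$, and both $u\bmod c^2$ and $v\bmod c^2$ below $c^2/2$;
- $c/4\le u\bmod c<3c/4$ and $(u\bmod c)+(v\bmod c)=c-1$.

Thus $|\Theta|\asymp c^7$.

The reference distribution puts mass $\frac12$ at the origin. It spreads mass $\frac14$ uniformly on the other $2M$ grid points of the two axes, and mass $\frac14$ uniformly on $Y$. Its CDF is
$$F_0(u,v)=\frac12+\frac{u+v}{8M}+\frac{F_Y(u,v)}4.$$

**The objective.** Among the $t$ columns following a needle, at most $4t/c$ are multiples of $c$, and at most $2t/c^2$ are multiples of $c^2$. So these columns contain at most
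$$t(c^2+1)+\frac{4t}c(c^3+1)+\frac{2t}{c^2}(c^4+1)\le8c^2t$$
points of $Y$, which is a fraction at most $8t/M$. The same holds for rows.

Use unit-square coordinates for the rest of this step. Let $\bar x$ be $x$ rounded down to the grid. For every needle $\theta$ we have shown that
$$F_0(x)-F_0(\theta)\le\sum_{i=1}^2\Big(\tfrac{17}8(\bar x_i-\theta_i)_+-\tfrac18(\theta_i-\bar x_i)_+\Big).$$
Define $\Phi(x)=\min_{\theta\in\Theta}\big(F_0(\theta)+3\|x-\theta\|_1\big)\in[\frac12,7]$. Then $\Phi=F_0$ on $\Theta$, and
$$\Phi(x)-F_0(x)\ge\tfrac18\operatorname{dist}_1(\bar x,\Theta).$$
The function $g=1/(12\Phi)$ is Lipschitz and is at least $1/84$. Its gap $G=(\Phi-F_0)/(12\Phi)$ vanishes on $\Theta$ and satisfies
$$G(x)=\Omega\big(\operatorname{dist}_1(\bar x,\Theta)\big).\tag{5}$$

**Moving mass.** Return to integer coordinates. For $1\le i\le c-1$, let
$$\psi_i(u,v)=\mathbf 1[u\bmod c\ge i]+\mathbf 1[v\bmod c\ge c-i]-1.$$
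Take a needle $\theta=(u_0,v_0)$ in the superblock $[u_1,u_2)\times[v_1,v_2)$. Let $i=u_0\bmod c$, and let $u^+,v^+$ be the next multiples of $c$ after $u_0,v_0$. Put
$$f_\theta=\mathbf 1_{[u_0,u^+)\times[v_0,v^+)}+\mathbf 1_{[u_1,u_2)\times[v^+,v_2)}\,\psi_i+\mathbf 1_{[u^+,u_2)\times[v_1,v_2)}\,\psi_{i+1}.$$
Then $f_\theta(\theta)=1$ and $|f_\theta|\le2$. It is the CDF of a signed measure on the grid with total mass zero. The atoms of this measure are the mixed differences of $f_\theta$, so they have size at most $8$.

We check that all negative atoms lie in $Y$. Consider a term $\mathbf 1_{[p,p')\times[q,q')}\psi_l$, where $p,q$ are multiples of $c$ and $p',q'$ are multiples of $c^2$. Its only atoms outside $Y$ have weight $+1$. They lie at the points

- $(u,q)$ with $u\in[p,p')$ and $u\equiv l\pmod c$;
- $(p,v)$ with $v\in[q,q')$ and $v\equiv c-l\pmod c$.

The first term of $f_\theta$ has two negative atoms, at $(u_0,v^+)$ and $(u^+,v_0)$. The second and third terms cancel them, respectively. Hence $F_\theta=F_0+\varepsilon f_\theta$ is a CDF for $\varepsilon=1/(32|Y|)\asymp c^{-6}$.

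Wherever $f_\theta\neq0$, we have $u,v<M/2$ and so $F_0\in[\frac12,\frac78]$. Conditions 1 and 2 of Lemma 5 follow.

**What a query detects.** Fix $(u,v)$ and let $\ell$ be its $\ell_1$ distance from $\Theta$ in grid steps. Put
$$h=|(u\bmod c)+(v\bmod c)-(c-1)|.$$
A needle in the same block is at distance at least $h$. Any other needle is at distance at least $c/4$. Hence $h\le4\ell$.

The first term of $f_\theta(u,v)$ is nonzero for at most $h+1$ needles. Also, $\psi_l(u,v)\ne0$ for at most $h$ values of $l$, and a superblock contains $c^2$ blocks. By (5),
$$\Pr_\theta[f_\theta(u,v)\ne0]\le\frac{h+1+2c^2h}{|\Theta|}=O\Big(\frac1{c^7}+\frac{\ell}{cM}\Big)=O\Big(\frac{\varepsilon+G(x)}c\Big)$$
for every query $x$ that rounds down to $(u,v)$. So $H\asymp c\asymp\varepsilon^{-1/6}$, and (1) gives $\Omega(T^{13/19})$. ∎

### 2.3 The lower bound in Theorem 2

This is the classical argument of [KL]. For $d=1$, take $F_0(x)=x$ and $g(x)=1/(16\max\{x,\frac14\})$. Obtain $F_\theta$ by adding a tent of height $\varepsilon$ and slopes $\pm1$ on one of $\lfloor1/(4\varepsilon)\rfloor$ disjoint open intervals in $[\frac14,\frac34]$. The densities are at most $2$, and Lemma 5 applies with $H\asymp1$.

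For $d>1$, append independent uniform coordinates and let $g$ ignore them. A one-dimensional learner can simulate these coordinates and earn at least as much as any $d$-dimensional learner. ∎

## 3. Proof of Theorem 4

The plan is to split $S$ into pieces that expand well. On such a piece, a long product of averaging matrices has low rank up to a negligible error. A low-rank term can then be removed by a projection of small norm. We repeat this once for each nonempty subset of $[k]$.

Write $\phi_s=\sum_{j=1}^kc_j(s)\,e_{\pi_j(s)}$ with $|c_j(s)|\le1$ and $\pi_j(s)\in[D]$. Let $\mathcal A_j$ be the partition of $S$ by the value of $\pi_j$. For a partition $\mathcal P$, let $\mathcal P(x)$ denote the cell containing $x$.

Put $K=\lceil2^{k+4}/\eta\rceil$. The letters $J,J',L,L'$ denote nonempty subsets of $[k]$. Implied constants and thresholds for "large $N$" never depend on $S$, $D$ or the vectors.

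### 3.1 Expanding partitions

The following lemma is a form of expander decomposition.

**Lemma 6.** There are partitions $\mathcal P_J$ of $S$ with these properties, where $\mathcal P_j=\mathcal P_{\{j\}}$.

(a) $\mathcal P_j$ refines $\mathcal A_j$, and $\mathcal P_J$ refines $\mathcal P_L$ whenever $J\subseteq L$.

(b) Let $|L|\ge2$ and $\emptyset\ne Z\subseteq C\in\mathcal P_L$. Let $Z^j$ be the union of the $\mathcal P_j$-cells that meet $Z$. Then
$$\frac{|C|}{|Z|}\le\prod_{j\in L}\Big(\frac{e|Z^j|}{|Z|}\Big)^K.$$

(c) Put $n(x)=\min_j|\mathcal P_j(x)|$. At least half of the points satisfy $n(x)\ge|S|/(4kDN^{\eta/4})$.

*Proof.* Among the families satisfying (a), choose one that maximizes
$$\sum_{x\in S}\Big(K\sum_j\ln|\mathcal P_j(x)|-\sum_{|J|\ge2}\ln|\mathcal P_J(x)|\Big).$$

For (b), split every cell of every $\mathcal P_J$ with $J\subseteq L$ into its parts inside and outside $Z$. This preserves (a). Splitting $z$ points off a cell of size $n$ lowers the sum over points of log cell sizes by an amount between $z\ln(n/z)$ and $z\ln(en/z)$.

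So the objective gains at least $|Z|\ln(|C|/|Z|)$ from the terms with $|J|\ge2$. By concavity, it loses at most $K|Z|\sum_{j\in L}\ln(e|Z^j|/|Z|)$ from the other terms. Maximality gives (b).

For (c), compare with the family that has $\mathcal P_j=\mathcal A_j$ and $\mathcal P_J=\{S\}$ for $|J|\ge2$. The comparison shows that
$$\sum_j\ln\frac{|\mathcal A_j(x)|}{|\mathcal P_j(x)|}$$
has average at most $2^k(\ln N)/K$ over $x$. Its terms are nonnegative, so it exceeds $\frac\eta4\ln N$ on at most a quarter of $S$. At most another quarter lies in a cell of some $\mathcal A_j$ of size below $|S|/(4kD)$. ∎

### 3.2 Matrices that spread mass

All matrices here are indexed by $S\times S$. Write $|M|$ for the entrywise absolute value, and $\|M\|$ for the largest row or column sum of $|M|$. This norm is submultiplicative.

Let $\alpha_J=(6Kk)^{-|J|}$. Suppose $M$ is block diagonal with respect to $\mathcal P_J$. Define $\|M\|_J$ as the least $\Lambda\ge\|M\|$ such that
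$$a^\top|M|\,b\le\Lambda\rho^{1+\alpha_J}|C|\tag{6}$$
for all $C\in\mathcal P_J$, all $\rho\in(0,1]$, and all $a,b\in[0,1]^C$ with $\|a\|_1,\|b\|_1\le\rho|C|$. This is a norm. Writing $\|M\|_J$ always includes the assertion that $M$ is block diagonal.

**Lemma 7.** $\|MM'\|_{J\cup J'}\le18\,\|M\|_J\|M'\|_{J'}$.

*Proof.* Normalize both factors to have norm $1$, and let $L=J\cup J'$. The product is block diagonal for $\mathcal P_L$ and satisfies $\|MM'\|\le1$.

Take $C\in\mathcal P_L$ and $\rho,a,b$ as in (6). Put $u=\rho|C|$, $a'=|M|^\top a$ and $b'=|M'|b$. The vectors $a',b'$ lie in $[0,1]^C$ and have mass at most $u$. It suffices to show that $\langle a',b'\rangle\le18\rho^{\alpha_L}u$.

If $L=J$, this follows from (6) for $M$ with the vectors $a,b'$. The case $L=J'$ is symmetric. Otherwise, put
$$\alpha=6Kk\,\alpha_L\le\min(\alpha_J,\alpha_{J'}),\qquad \tau=2\rho^{\alpha_L},\qquad \xi=\tau^{3/\alpha}.$$
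We may assume $\tau\le1$, since $\langle a',b'\rangle\le u$. Let $Z=\{a'\ge\tau\}\cap\{b'\ge\tau\}$. Then
$$|Z|\le u/\tau,\qquad \langle a',b'\rangle\le2\tau u+|Z|.$$
The vector $w=\max(a,b,\mathbf 1_Z)$ has mass at most $3u/\tau$. Call a cell of $\mathcal P_J$ or $\mathcal P_{J'}$ *light* if the average of $w$ on it is at most $\xi$.

For a light cell $C'\in\mathcal P_J$, apply (6) with $\rho$ replaced by that average. This gives
$$\tau|Z\cap C'|\le a^\top|M|\mathbf 1_{Z\cap C'}\le\xi^\alpha\sum_{s\in C'}w(s).$$
So the light $\mathcal P_J$-cells contain at most $3\tau u$ points of $Z$. The same holds for $\mathcal P_{J'}$. Let $Z_0$ be the set of remaining points of $Z$. If $|Z_0|\le\tau u$, then $\langle a',b'\rangle\le9\tau u$ and we are done.

Suppose instead that $|Z_0|>\tau u$. In each of the two partitions, the cells that are not light have total size at most $3u/(\tau\xi)$. Every $j\in L$ belongs to $J$ or $J'$, so
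$$\frac{|Z_0^j|}{|Z_0|}\le\frac3{\tau^2\xi}\le3\tau^{-5/\alpha}.$$
Lemma 6(b) now gives $\tau/\rho\le|C|/|Z_0|\le(9\tau^{-5/\alpha})^{Kk}$. Therefore
$$\rho\ge9^{-Kk}\tau^{6Kk/\alpha}\ge(64/9)^{Kk}\rho,$$
which is a contradiction. ∎

The next lemma follows the principle that small-set expansion limits the number of large singular values (cf. [ABS]).

**Lemma 8.** For every $J$, $\varepsilon\in(0,1)$ and $A>0$, there is an $m$ such that the following holds for large $N$. Every product of $m$ matrices with $\|\cdot\|_J\le1$ is within spectral norm $N^{-A}$ of a $\mathcal P_J$-block-diagonal matrix whose blocks have rank at most $N^\varepsilon$.

*Proof.* Work in one cell $C$. Put $\alpha=\alpha_J$, $\zeta=\varepsilon/5$, $t=N^{\zeta\alpha/2}$ and $\ell=\lceil2/(\zeta\alpha)\rceil$.

Let $\|M\|_J\le1$. Let $v\ge0$ have mass at most $1$ and entries at most $h$. Then $|M|v$ satisfies the same two bounds.

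If $h|C|>N^{2\zeta}$, we can say more. The set $U=\{|M|v>h/t\}$ has at most $t/h$ points. Apply (6) to $\mathbf 1_U$ and $v/h$, with $\rho=t/(h|C|)\le N^{-\zeta}$. It shows that $|M|v$ has mass at most $t\rho^\alpha\le1/t$ on $U$. After setting this mass aside, the entries are at most $h/t$.

Now let $P$ be a product of $\ell$ such matrices. Apply the argument $\ell$ times to each standard basis vector, starting from $h=1$. Since $t^\ell\ge N\ge|C|$, we obtain $P=P_1+P_2$ with $|P_1|,|P_2|\le|P|$, where

- the entries of $|P_1|$ are at most $N^{2\zeta}/|C|$;
- the column sums of $|P_2|$ are at most $\ell/t$.

The squared Frobenius norm of $P_1$ is at most $N^{2\zeta}$. So at most $N^{4\zeta}$ of its singular values exceed $N^{-\zeta}$. The row sums of $|P_2|$ are at most $1$, so the spectral norm of $P_2$ is at most $\sqrt{\ell/t}$.

For large $N$, therefore, $P$ is a matrix of rank at most $N^{4\zeta}$ plus an error of spectral norm at most $N^{-\zeta\alpha/5}$. A product of $q$ such matrices differs from the product of their errors by a matrix of rank at most $qN^{4\zeta}$. Take $q=\lceil5A/(\zeta\alpha)\rceil$ and $m=q\ell$. ∎

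Call a subspace $W\subseteq\mathbb R^S$ *$J$-local of rank at most $r$* if $W=\bigoplus_{C\in\mathcal P_J}W_C$, where $W_C\subseteq\mathbb R^C$ and $\dim W_C\le r$.

**Lemma 9.** Let $W$ be such a subspace, let $X\subseteq S$, and let $\gamma\in(0,1)$. There are a set $X'\subseteq X$ with $|X\setminus X'|\le\gamma|S|$ and a $\mathcal P_J$-block-diagonal matrix $\Pi$ such that:

- $\Pi$ vanishes outside $X'\times X$, and its blocks have rank at most $r$;
- $\Pi w=w$ on $X'$ for every $w\in W$;
- $|\Pi(x,s)|\le r/(\gamma|\mathcal P_J(x)|)$, and hence $\|\Pi\|_J\le r/\gamma$.

*Proof.* Restrict $W_C$ to $X\cap C$ and give it the $\ell_1$ norm. By Auerbach's lemma, it has a basis of unit vectors $w_i$ whose coordinate functionals have norm $1$. By Hahn–Banach, these functionals are represented by vectors $l_i$ on $X\cap C$ with $\|l_i\|_\infty\le1$.

Keep the points $x\in X\cap C$ with $\sum_i|w_i(x)|\le r/(\gamma|C|)$. This discards at most $\gamma|C|$ points. On the rows that are kept, let $\Pi=\sum_iw_il_i^\top$. ∎

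### 3.3 The induction

A *system* $\mathbf U$ of rank at most $r$ consists of an $L$-local subspace $U_L$ of rank at most $r$ for every $L$. Its elements are tuples $u=(u_L)_L$ with $u_L\in U_L$. Write $\Sigma u=\sum_Lu_L$.

A linear map $G$ on tuples is an array of matrices $G_{LL'}$. Put $\|G\|_J=\max_{L,L'}\|G_{LL'}\|_J$.

List the nonempty subsets of $[k]$ as $J_1,\dots,J_{2^k-1}$ in order of nondecreasing size.

**Proposition 10.** Let $0\le t\le2^k-1$. For all $\varepsilon,\gamma\in(0,1)$ and $A>0$, there is an $\varepsilon_0>0$ such that the following holds for large $N$.

Let $X\subseteq S$, and let $\mathbf U$ be a system of rank at most $N^{\varepsilon_0}$. Then there are a set $X'\subseteq X$ with $|X\setminus X'|\le\gamma|S|$, a system $\mathbf U'$ of rank at most $N^\varepsilon$, a matrix $B$, and a map $G=\sum_{i>t}G^{J_i}$ such that:

(a) $B$ vanishes outside the columns in $X$, $\ \|B\|\le N^\varepsilon$, and $|B(x,s)|\le N^\varepsilon/n(x)$;

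(b) each $G^{J_i}$ maps $\mathbf U$ into $\mathbf U'$ and satisfies $\|G^{J_i}\|_{J_i}\le N^\varepsilon$;

(c) for every $u\in\mathbf U$, we have $|(I-B)\Sigma u-\Sigma Gu|\le N^{-A}\|u\|_\infty$ on $X'$.

*Proof.* For $t=0$, take $\varepsilon_0=\varepsilon/2$ and $B=0$. Apply Lemma 9 to each $U_L$ with parameter $\gamma/2^k$, obtaining $\Pi_L$. Let $X'$ be the intersection of the resulting sets. Let $G^L$ have the single nonzero entry $\Pi_L$ in position $(L,L)$, and let $U'_L$ be the range of $\Pi_L$.

Now assume the statement for $t$, and put $J=J_{t+1}$. Call a set *later* if it follows $J$ in the list. Every superset of a later set is later.

**Step 1: iterate the hypothesis.** Take $m$ from Lemma 8 with parameters $\varepsilon/4$ and $A+2$. Put $\varepsilon_m=\varepsilon/(10m)$. Going backwards, choose $0<\varepsilon_{i-1}\le\varepsilon_i$ so that the statement for $t$, with parameters $(\varepsilon_i,\gamma/(2m),A+2)$, applies to systems of rank $N^{\varepsilon_{i-1}}$. This defines $\varepsilon_0$.

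Apply that statement $m$ times in succession, starting from $X_0=X$ and $\mathbf U_0=\mathbf U$. We obtain $X_i,\mathbf U_i,B_i,G_i$ for $1\le i\le m$. Define
$$\tilde B=\sum_{i=1}^mB_i(I-B_{i-1})\cdots(I-B_1),$$
so that $I-\tilde B=(I-B_m)\cdots(I-B_1)$.

The matrix $\tilde B$ satisfies (a) with $O(N^{\varepsilon/10})$ in place of $N^\varepsilon$. For the entry bound, use $|(B_iM)(x,s)|\le\|M\|\max_y|B_i(x,y)|$.

The values of $(I-B_i)v$ on $X_i$ depend only on the values of $v$ on $X_{i-1}$. So we can chain the $m$ instances of (c). For $u\in\mathbf U$ with $\|u\|_\infty\le1$, this gives
$$(I-\tilde B)\Sigma u=\Sigma\,G_m\cdots G_1u+O(N^{-A-1})\quad\text{on }X_m.\tag{7}$$

**Step 2: sort the terms.** Expand $G_m\cdots G_1$. One term is $P=G_m^J\cdots G_1^J$. In every other term, the union of the superscripts is a later set. Grouping those terms by this union gives
$$G_m\cdots G_1=P+H,\qquad H=\sum_{J'\text{ later}}H^{J'}.$$
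Each $H^{J'}$ maps $\mathbf U$ into $\mathbf U_m$. By Lemma 7, $\|H^{J'}\|_{J'}=O(N^{\varepsilon/10})$.

Each entry of the array $P$ is a sum of $O(1)$ products of $m$ matrices with $\|\cdot\|_J\le N^{\varepsilon/(10m)}$. Apply Lemma 8 to each product after rescaling. Let $W$ be the sum of the ranges of the resulting low-rank matrices. It is $J$-local of rank $O(N^{\varepsilon/4})$.

Passing from the spectral norm to the sup norm costs at most $\sqrt N$. So (7) becomes
$$(I-\tilde B)\Sigma u-\Sigma Hu=w+O(N^{-A-1})\quad\text{on }X_m,\text{ for some }w\in W.\tag{8}$$

**Step 3: remove $w$.** Apply Lemma 9 to $W$, $X_m$ and $\gamma/2$, obtaining $X'$ and $\Pi$. Then $\|\Pi\|_J=O(N^{\varepsilon/4})$, and $\Pi$ reads only coordinates in $X_m$. Applying $I-\Pi$ to (8) gives
$$(I-\Pi)(I-\tilde B)\Sigma u=\Sigma Hu-\Pi\Sigma Hu+O(N^{\varepsilon/4-A-1})\quad\text{on }X'.$$
We now make the following choices.

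- Put $B=\tilde B+\Pi(I-\tilde B)$.
- For later $J'$, obtain $G^{J'}u$ from $H^{J'}u$ by adding $-\Pi\Sigma H^{J'}u$ to its $J$-th component.
- Obtain $\mathbf U'$ from $\mathbf U_m$ by adding the range of $\Pi$ to its $J$-th space.

The new terms map $\mathbf U$ into $\mathbf U'$. By Lemma 7, the term $-\Pi\Sigma H^{J'}$ has $\|\cdot\|_{J\cup J'}$-norm $O(N^{\varepsilon/4+\varepsilon/10})$. Move it to the summand with superscript $J\cup J'$, which is a later set.

Since $|\mathcal P_J(x)|\ge n(x)$, the matrix $B$ satisfies (a) with the bound $O(N^{\varepsilon/4+\varepsilon/10})$. For large $N$, all ranks and norms are at most $N^\varepsilon$, and the error is at most $N^{-A}$. At most $\gamma|S|$ points were discarded. ∎

### 3.4 Completing the proof

Let $U_{\{j\}}$ be spanned by the vectors $c_j\mathbf 1_C$ with $C\in\mathcal P_j$, and let the other spaces be zero. This system has rank at most $1$. Apply Proposition 10 with $t=2^k-1$, $X=S$, $\varepsilon=\eta/4$, $\gamma=\frac14$ and $A=1$. Then $G=0$.

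For $\theta\in[-1,1]^D$, the tuple $u_{\{j\}}(s)=c_j(s)\theta_{\pi_j(s)}$ belongs to the system and has $\Sigma u(s)=\langle\theta,\phi_s\rangle$. So (c) gives
$$\Big\|\phi_x-\sum_sB(x,s)\phi_s\Big\|_1\le\frac1N\qquad\text{for all }x\in X'.$$
By Lemma 6(c), some $x\in X'$ has $n(x)\ge|S|/(4kDN^{\eta/4})$. For this $x$, put $\beta_x=B(x,\cdot)$. Then $\|\beta_x\|_1\le N^\eta$ and $\|\beta_x\|_\infty\le4kDN^{\eta/2}/|S|$.

Remove $x$ and repeat the whole argument on the remaining set, with the same $N$. Extending each vector by zeros, we obtain
$$\sum_x\|\beta_x\|_\infty\le4kDN^{\eta/2}(1+\ln N)\le N^\eta D.\qquad∎$$

## 4. The upper bound in Theorem 2

In general linear bandits, a model error $\delta$ can be amplified by about $\sqrt D$ [LSW]. Theorem 4 shows that sparse features avoid this.

**Proposition 11.** Fix $k$ and $\eta\in(0,1)$. Consider $n\ge2$ arms with known weights $g(a)\in[-1,1]$ and known $k$-sparse features $\phi_a\in[-1,1]^D$. Playing $a$ in round $t$ reveals a bit $Y_t$ and earns $g(a)Y_t$.

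Suppose that, given the past, this bit has mean $F_t(a)$, where $|F_t(a)-\langle\theta_t,\phi_a\rangle|\le\delta$ for all $a$ and some $\theta_t\in[-1,1]^D$. Put $N=2nT$ and $\Lambda=N^\eta$. For $N\ge N_0(k,\eta)$, a polynomial-time algorithm has regret
$$O\big(\Lambda\sqrt{DT\ln n}+\Lambda\delta T\big).$$

*Proof.* We use exponential weights with importance weighting, as in [ACFS, DLS]. Let $\lambda=\sqrt{\ln n/(\Lambda^2DT)}$. If $\lambda>1$, the bound is trivial. Otherwise, let $p_t(a)\propto\exp(\lambda\sum_{\tau<t}\hat r_\tau(a))$, with the estimates $\hat r$ defined below.

In round $t$, form a multiset $S$ containing $\lceil nTp_t(a)\rceil$ copies of each arm $a$. Then $|S|\le n(T+1)\le N$. Play a uniformly random element $s_t\in S$. Each arm $a$ is played with probability at least $\frac T{T+1}p_t(a)$.

For each arm $a$, use linear programming to minimize $\|\beta_a\|_\infty$ subject to the first two inequalities of Theorem 4. Put $w(a)=|S|\,\|\beta_a\|_\infty$. The third inequality gives
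$$\sum_ap_t(a)w(a)\le2\Lambda D.\tag{9}$$
Call $a$ *exceptional* if $w(a)>1/\lambda$. Define
$$\hat r_t(a)=\begin{cases}1&\text{if $a$ is exceptional},\\ g(a)\,|S|\,\beta_a(s_t)\,Y_t&\text{otherwise.}\end{cases}$$
Then $\lambda|\hat r_t|\le1$. Put $b=(1+\Lambda)\delta+1/N$. Every non-exceptional arm satisfies
$$\big|\mathbb E_t\hat r_t(a)-g(a)F_t(a)\big|\le b,\qquad \mathbb E_t\hat r_t(a)^2\le|S|\,\|\beta_a\|_2^2\le\Lambda w(a).$$
Exceptional arms are never underestimated, and they are overestimated by at most $2$. By (9), their total $p_t$-mass is at most $2\lambda\Lambda D$.

For every arm $a$, the standard exponential-weights inequality states that
$$\sum_t\big(\hat r_t(a)-\langle p_t,\hat r_t\rangle\big)\le\frac{\ln n}\lambda+\lambda\sum_t\langle p_t,\hat r_t^2\rangle.$$
Taking expectations bounds the regret by
$$\frac{\ln n}\lambda+\lambda T(1+2\Lambda^2D)+4\lambda\Lambda DT+2bT+2.$$
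The last term pays for sampling from $S$ instead of $p_t$. Substituting $\lambda$ finishes the proof. ∎

**Sparse features for a CDF.** We may assume $1\le\sigma\le T$. Put $m=\lceil d/\eta\rceil$, $q=\lceil(\sigma^2T)^{1/(3m)}\rceil$ and $M=q^m\asymp(\sigma^2T)^{1/3}$.

Divide $[0,1]^d$ into $M^d$ cubes of side $1/M$. In each cube, choose one arm at which $g$ is within $d/M$ of its supremum on that cube. For Lipschitz $g$, any point will do. The CDF $F_t$ varies by at most $d\sigma/M$ on a cube, so restricting to these arms costs $O(\sigma T/M)$.

Let $x$ be the lower corner of a cube. Let $x_j^{(i)}$ be $x_j$ truncated to $i$ digits in base $q$. The box $[0,x)$ is the disjoint union of the boxes
$$\prod_{j=1}^d\big[x_j^{(i_j-1)},x_j^{(i_j)}\big),\qquad \mathbf i\in[m]^d.$$
Write $|\mathbf i|=\sum_ji_j$. The box with index $\mathbf i$ has volume at most $q^{d-|\mathbf i|}$. As $x$ varies, it ranges over at most $q^{|\mathbf i|}$ different boxes.

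Discard the boxes with $|\mathbf i|>m+d$. For each $x$, their total mass is at most $m^d\sigma/M$. Let the feature vector of an arm be the indicator vector of its remaining boxes, and let $\theta_t$ list the masses of these boxes. Proposition 11 applies with
$$k=m^d,\qquad D\le m^dq^{m+d}\le m^dM^{1+\eta},\qquad \delta=O(\sigma/M).$$
Since $M=O(T)$, the regret is at most
$$T^{O(d\eta)}\cdot O\big(\sqrt{MT}+\sigma T/M\big)=O\big(\sigma^{1/3}T^{2/3+O(d\eta)}\big).$$
Rescaling $\eta$ proves Theorem 2. ∎

## 5. The upper bound in Theorem 3

Choose an integer $r$ such that $\varepsilon=2^{-10r}\asymp T^{-10/33}$, and put $\Delta=2^{-7r}$. Let $\Gamma$ be the grid of mesh $\varepsilon$.

Round a comparator $x$ up to $\Gamma$ if $g(x)\ge0$, and down otherwise. This loses at most $2\varepsilon$ per round. We play only on $\Gamma$, so we may also round every $X_t$ up to $\Gamma$.

Fix a reference distribution $\bar\mu$ on $\Gamma$. Let $\bar F$ be its CDF, and let $G(x)=\max_\Gamma(g\bar F)-g(x)\bar F(x)$ be the gap of $x$.

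**Lemma 12.** There is an $L=O(\log T)$ with the following property. For each $\ell\in\{\varepsilon,2\varepsilon,4\varepsilon,\dots,2\}$ there is a set $Q_\ell\subseteq\Gamma$ consisting of

- $O(\varepsilon^{-1}\log T)$ points with gap at most $\ell+2\Delta$, and
- $O(\varepsilon^{-13/10})$ points with gap at most $\ell$,

such that every CDF $F$ on $\Gamma$, with $f=F-\bar F$, satisfies
$$g(x)f(x)\le L\Big(\varepsilon+\max_{Q_\ell}|f|\Big)\qquad\text{whenever }G(x)\le\ell.$$

*Proof.* Write $m=\max_{Q_\ell}|f|$. First consider the points $x$ with $G(x)\le\ell$ and $g(x)\ge0$. Let $\hat x$ be $x$ rounded up to the coarse grid of mesh $\Delta$. Every grid point between $x$ and $\hat x$ has gap at most $\ell+2\Delta$.

*Short differences.* This step follows the relative learning of [CLM2]. For each dyadic interval $(a,b]$ of length at least $\varepsilon$, consider the heights $y$ at which both $(a,y)$ and $(b,y)$ have gap at most $\ell+2\Delta$. Group these heights by the value of
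$$\big\lfloor(\bar F(b,y)-\bar F(a,y))/\varepsilon\big\rfloor.$$
For the lowest and highest $y$ in each group, put $(a,y)$ and $(b,y)$ in $Q_\ell$. The function $y\mapsto F(b,y)-F(a,y)$ is monotone. Hence $|f(b,y)-f(a,y)|\le\varepsilon+2m$ at all the heights considered. Repeat with the two coordinates exchanged.

There are $O(1/\varepsilon)$ dyadic intervals, and the masses of their strips sum to at most one on each level. So we have used $O(\varepsilon^{-1}\log T)$ points. Joining $x$ to $\hat x$ by $O(\log T)$ dyadic segments gives
$$|f(x)-f(\hat x)|=O(\log T)(\varepsilon+m).\tag{10}$$

*Coarse points.* Put $h=2^{2r}$. Divide the coarse columns into $O(2^{5r})$ strips of at most $h$ consecutive columns. In a strip with extreme columns $a$ and $b$, group the coarse rows $y=i\Delta$ by the pair
$$\big(\lfloor i/h\rfloor,\ \lfloor\bar\mu((a,b]\times[0,y])/\varepsilon\rfloor\big).$$
Both entries are monotone in $i$, so this produces $O(1/\varepsilon)$ boxes in total. Each box has at most $h$ rows and $h$ columns. Every half-open rectangle with corners in one box has $\bar\mu$-mass at most $\varepsilon$.

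In each box, scan the points $\hat x$ from the bottom row upwards, and from right to left within a row. Keep a point unless it completes an axis-parallel rectangle with three points already kept.

By the Kővári–Sós–Turán bound [KST], a rectangle-free subset of an $h\times h$ grid has $O(h^{3/2})$ points. So we keep $O(\varepsilon^{-13/10})$ points in total. For each of them, add one corresponding $x$ to $Q_\ell$. By (10), $|f|=O(\log T)(\varepsilon+m)$ at every kept point.

A point that was not kept is the upper-left corner of a rectangle whose other three corners were kept. This rectangle has nonnegative mass under $F$, and mass at most $\varepsilon$ under $\bar F$. Therefore
$$f(\mathrm{UR})-f(\mathrm{UL})-f(\mathrm{LR})+f(\mathrm{LL})\ge-\varepsilon.\tag{11}$$
This bounds $f(\mathrm{UL})$ from above. Together with (10), it proves the claim when $g(x)\ge0$.

For the points with $g(x)<0$, repeat the construction, but round down and scan each row from left to right. A point that is not kept is then an upper-right corner, and (11) gives the required lower bound on $f$. ∎

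**An exploration distribution.** Let $\lambda=CL^2\varepsilon^{-23/10}$ for a large constant $C$. For each $\ell$, give probability $L^2/(\lambda\ell)$ to every point of $Q_\ell$. These probabilities sum to at most $1$. Put the remaining probability on a point of gap zero, and call the resulting distribution $q$.

Since $\Delta/\varepsilon^2=\varepsilon^{-13/10}$, Lemma 12 gives
$$\mathbb E_qG=O\Big(\frac{L^2}\lambda\varepsilon^{-13/10}\log T\Big)=O(\varepsilon\log T).\tag{12}$$
For $x\in\Gamma$, take the least $\ell$ with $G(x)\le\ell$, so that $G(x)\ge\ell/2-\varepsilon$. With $m=\max_{Q_\ell}|f|$, we have $Lm-\ell/2\le L^2m^2/(2\ell)$. Hence
$$g(x)f(x)-G(x)\le(L+1)\varepsilon+\frac\lambda2\,\mathbb E_qf^2.\tag{13}$$

**From information to regret.** We finish with the information-theoretic minimax method [RV, BDKP]. Fix any prior on tuples $(x^*,X_1,\dots,X_T)\in\Gamma^{T+1}$, where $x^*$ is the comparator. In round $t$, let $\bar\mu$ be the posterior law of $X_t$, and play from the corresponding distribution $q$.

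Let $p$ be the posterior law of $x^*$. Let $F_x$ be the posterior CDF of $X_t$ given also that $x^*=x$, and put $f_x=F_x-\bar F$. The conditional expected regret in this round is
$$\sum_xp(x)\big(g(x)f_x(x)-G(x)\big)+\mathbb E_qG.$$
By Pinsker's inequality, the information $I_t$ gained about $x^*$ in this round is at least $2\sum_xp(x)\mathbb E_qf_x^2$. By (12) and (13), the regret in the round is at most $O(\varepsilon\log T)+\lambda I_t/4$.

The chain rule gives $\mathbb E\sum_tI_t\le\ln|\Gamma|$. So the expected regret under the prior is
$$O(\varepsilon T\log T+\lambda\log T)=O(T^{23/33}\log^3T).$$
The game between deterministic learners and such tuples is finite. By the minimax theorem, one randomized learner achieves this bound on every sequence. This argument makes no claim about running time. ∎
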